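# Non-perturbative scaling in the dynamics of a critically quenched spin fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scaling law that follows a sudden quench of a one-dimensional spin fluid to a distance $\varepsilon$ from its miscible–immiscible critical point, beyond mean-field theory. Starting from the unitary quantum evolution of the constant-density spin Hamiltonian, we prove that at large density $\rho$ all equal-time correlations of the magnetisation are governed by two variables, $\varepsilon t^2$ and $t^3/\rho$. The scaling functions are moments of a classical cubic wave equation with white-noise initial velocity. Bogoliubov scaling is exact for $t\ll\rho^{1/3}$ and fails at $t\sim\rho^{1/3}$, inside a window $|\varepsilon|\lesssim\rho^{-2/3}$. The leading corrections are obtained in closed form.

---

Near a continuous transition, mean-field power laws hold only until the fluctuations of the order parameter begin to interact. After a sudden quench these fluctuations grow, so that the validity of mean-field scaling depends on time as well as on the distance to criticality.

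Nicklas *et al.* [1] quenched a Rabi-coupled two-component Bose gas close to its miscible–immiscible transition. They observed self-similar spin correlations with the mean-field exponents $\nu=1/2$, $z=1$. Their semi-classical simulations showed that, closer to the transition than the experiment reached, the first maximum of the correlation length departs from the mean-field law and saturates. The non-perturbative description of this crossover was left open.

For spin-$1/2$ chains, post-quench correlation lengths were later shown to resemble thermal ones [2]. Crossovers away from Gaussian dynamics have been studied with self-consistent [3] and renormalisation-group [4] approximations, and anomalous finite-size powers occur in critical quenches of long-range magnets [5]. Rigorous classical limits are known for coherent states [6–8] and Gibbs states [9]. Here the initial state is of a different kind, with no classical displacement at all. The classical field grows out of quantum shot noise, over a time that diverges with the density.

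We consider the Heisenberg Hamiltonian by which Ref. [1] describes the experiment. Time is measured in units of the inverse critical Rabi frequency $1/\Omega_c$ and length in units of $(2m\Omega_c)^{-1/2}$, with $\hbar=1$. In these units the experimental density is $\rho\simeq210$. We divide the infinite line into cells of arbitrary fixed size $a$. Each holds $N=\rho a$ atoms, forming a spin $\mathbf S_j$ of length $N/2$. With $\mathbf J_j=2\mathbf S_j/N$ and $\varepsilon=\Omega/\Omega_c-1$,

$$
H=\frac N4\sum_j\Big[a^{-2}|\mathbf J_{j+1}-\mathbf J_j|^2-2(1+\varepsilon)J^x_j-(J^z_j)^2\Big].\tag{1}
$$

The initial state is fully polarised along $x$, which is the ground state for $\Omega\to\infty$. As in the numerical analysis of Ref. [1], the correlation length is defined by the zero-momentum correlations in excess of shot noise,

$$
\xi^2(t)=N\sum_j\langle J_0^zJ_j^z\rangle_t-1 .
$$

Our result is stated in terms of the variables

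$$
\mu=\varepsilon t^2,\qquad \gamma=t^3/\rho
$$

and of the random field $u(\tau,x)$ that solves

$$
\partial_\tau^2u-\partial_x^2u+\mu u+\frac\gamma2u^3=0,\qquad u(0,\cdot)=0,\quad \partial_\tau u(0,\cdot)=W .\tag{2}
$$

Here $W$ is Gaussian white noise, $\mathbb E[W(x)W(x')]=\delta(x-x')$.

**Theorem.** *Fix $a,M,\delta>0$ and an integer $n\ge1$. Let $t\to\infty$ with $t\ge\rho^\delta$, $|\mu|\le M$ and $\gamma\le M$. Then, uniformly in these parameters and in the positions $x_i=aj_i/t\in[-M,M]$,*

$$
\Big(\frac\rho t\Big)^{n/2}\Big\langle\prod_{i=1}^nJ^z_{j_i}\Big\rangle_t=\mathbb E\prod_{i=1}^nu(1,x_i)+O\big(t^{-1/3+o(1)}\big).\tag{3}
$$

*Moreover,*

$$
\xi^2(t)=t^2\Big[\Phi(\mu,\gamma)+O\big(t^{-1/3+o(1)}\big)\Big],\tag{4}
$$

*where $\Phi=\int\mathcal C(x)\,dx$ and $\mathcal C(x)=\mathbb E[u(1,x)u(1,0)]$. The function $\Phi$ is smooth for $\mu\in\mathbb R$, $\gamma\geq0$.*

The proof is given in the Supplementary materials. The theorem covers both sides of the transition and arbitrary values of $\gamma$, and the limit does not depend on the cell size. It extends the self-similarity relation of Ref. [1] by a second scaling field: in the limit,

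$$
\xi(s^{-1/2}t;\,s\varepsilon,\,s^{-3/2}\rho)=s^{-1/2}\,\xi(t;\varepsilon,\rho).\tag{5}
$$

The exponents have a simple origin. At criticality, shot noise in the relative phase drives $\langle (J^z)^2\rangle\sim t/\rho$. This shifts the squared gap by a comparable amount, which matters once $t/\rho\sim t^{-2}$. The resulting width $\rho^{-2/3}$ is the dynamical counterpart of the thermal crossover scale of one-dimensional Ginzburg–Landau fields [10].

At $\gamma=0$ we recover the Bogoliubov function $\Phi=\sin^2(\sqrt\mu)/\mu$. The scaling observed in Ref. [1] is therefore asymptotically exact for $t\ll\rho^{1/3}$. This range cannot be extended, since for small $\mu$ and $\gamma$

$$
\sqrt{\Phi}=1-\frac\mu6-\frac\gamma{16}+O(\mu^2+\gamma^2).\tag{6}
$$

Consider the time $t_r$ at which $\xi$ has fallen below its initial linear rise by a small fraction $r$. For $\varepsilon\ge0$, in the scaling limit, it obeys

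$$
\frac{\varepsilon t_r^2}{6}+\frac{t_r^3}{16\rho}=r+O(r^2).
$$

As $\varepsilon\to0$, the mean-field divergence $t_r\propto\varepsilon^{-1/2}$ thus gives way to saturation at $t_r\simeq(16r\rho)^{1/3}$.

For the first maximum of the correlation length, the scaling function gives, at small $g=1/(\rho\varepsilon^{3/2})$,

$$
\xi_{\max}=\varepsilon^{-1/2}\big[1-Bg+O(g^2)\big],\qquad
B=\frac3{32}\int_0^\pi(1+\cos s)\,\mathsf J_0(s)\,ds\simeq0.216,\tag{7}
$$

where $\mathsf J_0$ is the Bessel function. At $\rho=210$ the correction is 3% for $\varepsilon=0.1$ and 9% for $\varepsilon=0.05$. This is the range in which the simulations of Ref. [1] leave the mean-field line. The comparison is only indicative, because we have not evaluated the constant in the error term of Eq. (4).

The theorem also makes precise the resemblance to thermal behaviour noted in Refs. [1,2]. For all $\mu$ and $\gamma$,

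$$
\mathcal C(x)=\mathcal C(0)-\tfrac14|x|+O(|x|^{3/2}),\qquad \mathcal C(x)=0\ \text{ for }|x|>2.\tag{8}
$$

The cusp is that of a classical thermal field with gradient energy $\frac\rho4\int(\partial_yJ^z)^2dy$ at temperature $k_BT=\hbar\Omega_c/4$. The nonlinearity does not renormalise it. The light cone, however, distinguishes the state from a thermal one. The fluctuations are also non-Gaussian: at $\varepsilon=0$ the limiting excess kurtosis of the local magnetisation is $-\frac3{10}\gamma+O(\gamma^2)$.

Two questions remain open. First, Eq. (4) shows that the largest $\xi$ reached in the window $\rho^\delta\le t\le(M\rho)^{1/3}$ is $\rho^{1/3}$ times a function of $\varepsilon\rho^{2/3}$. We have not proved that the scaling function has a local maximum in time down to $\varepsilon=0$, as the simulations of Ref. [1] suggest. If it does, the plateau seen there scales as $\rho^{1/3}$.

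Second, Eq. (1) holds the total density fixed. Power counting, which is not part of our proof, indicates that density fluctuations of relative size $t^{-2}$ couple to $u$ at leading order. They would leave the variables $\mu$ and $\gamma$ unchanged but modify $\Phi$. A static estimate replaces $\gamma$ by $\gamma(1-c_s^2/c_d^2)$, where $c_s$ and $c_d$ are the speeds of spin and density sound. In the experiment $c_s^2/c_d^2\simeq0.1$.

In conclusion, we have determined the non-perturbative scaling limit of the quenched spin fluid from its quantum dynamics, with an error bound that holds in the thermodynamic limit. The result locates the breakdown of mean-field scaling and justifies a classical-field description throughout the crossover. It predicts a collapse of data taken at different densities, Eq. (5), which can be tested without fitting exponents.

## Supplementary materials

We set $\lambda=1/t$, so that $\varepsilon=\mu\lambda^2$ and $1/\rho=\gamma\lambda^3$. Constants $C,c>0$ depend only on $a,M,\delta,n$ and on fixed integers introduced below. We write $X\lesssim Y$ if $X\le\lambda^{-o(1)}Y$ uniformly as $\lambda\to0$. An event is *almost certain* if its complement has probability below every power of $\lambda$. We put

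$$R=(\ln t)^{2/3}.$$

Then $e^{-cR^2}$ is below every power of $\lambda$, while $e^{CR^{4/3}}\lesssim1$.

We use two standard facts about a centred Gaussian process $X$ with pointwise variance at most $\sigma^2$ [11]. The probability that $\sup|X|$ exceeds its mean by $s$ is at most $2e^{-s^2/2\sigma^2}$. If $X$ is indexed by a bounded subset of $\mathbb R^2$ and $\mathbb E|X(p)-X(p')|^2\le\Lambda|p-p'|$, that mean is at most $C\sigma[\ln(2+\Lambda/\sigma^2)]^{1/2}$.

### The limiting field

*Integral equation.* Signals in Eq. (2) travel at unit speed. We may therefore work on a ring of large fixed length $\ell$, for $0\le\tau\le1$. Define

$$
V(u)=\tfrac12(\mu-1)u^2+\tfrac18\gamma u^4,\qquad \omega_k=(1+k^2)^{1/2},
$$

and let $G(\tau)$ be the Fourier multiplier $\sin(\omega_k\tau)/\omega_k$. Equation (2) means

$$
u=z-G*V'(u),\qquad z=G(\tau)W,\tag{S1}
$$

where $*$ denotes the time integral from $0$ to $\tau$. The free wave $z$ is continuous, so local solutions exist and are unique by contraction.

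*Stability.* Since $\sum_k\min(\tau^2,\omega_k^{-2})\le C\tau$, we have $\|G(\tau)f\|_\infty\le C\tau^{1/2}\|f\|_2$. Suppose that $\phi=\phi_0-G*(b\phi)$ with $|b|\le CS^2$ and $S\ge1$. In the supremum norm weighted by $e^{-\beta\tau}$, the last term is at most $CS^2\beta^{-3/2}\|\phi\|$. Taking $\beta$ to be a large multiple of $S^{4/3}$ gives

$$
\sup|\phi|\le 2e^{CS^{4/3}}\sup|\phi_0|.\tag{S2}
$$

*Gaussian tails.* We adapt the energy argument of Burq and Tzvetkov [12]. Split $W=W_<+W_>$ at a large wave number $K$, and put $z_>=GW_>$. The variance of $z_>$ is at most $C/K$, and $\|W_<\|_2^2$ is a $\chi^2$ variable with $O(K)$ degrees of freedom. Hence

$$\sup|z_>|\le1,\qquad \|W_<\|_2^2\le CK$$

outside an event of probability $Ce^{-cK}$. For $\phi=u-z_>$ define

$$
\mathcal E=\int\Big[\tfrac12(\dot\phi^2+\phi_x^2+\phi^2)+\tfrac\gamma8\phi^4\Big]dx .
$$

Then $\mathcal E(0)=\frac12\|W_<\|_2^2$, and

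$$
\dot{\mathcal E}=-\int\dot\phi\,\Big[(\mu-1)(\phi+z_>)+\tfrac\gamma2\big(3\phi^2z_>+3\phi z_>^2+z_>^3\big)\Big]dx\le C(1+\mathcal E).
$$

Thus $\sup|\phi|^2\le C\sup\mathcal E\le CK$. The solution exists almost surely, and

$$
\mathbb P(\sup|u|>S)\le Ce^{-cS^2}.\tag{S3}
$$

*Scaling function.* Each derivative of $u$ with respect to $\mu$ and $\gamma$ solves a linear equation with $b=V''(u)$, whose source is polynomial in $u$ and in lower derivatives. By induction and Eq. (S2), it is bounded by $C\exp[C(1+\sup|u|)^{4/3}]$. By Eq. (S3) this bound has all moments, so the moments of $u$ are smooth in $(\mu,\gamma)$.

The value $u(1,x)$ is an odd function of the noise on $[x-1,x+1]$. Therefore $\mathcal C(x)=0$ for $|x|>2$, and $\Phi$ is smooth.

By d'Alembert's formula, $u(1,x)$ differs from $\frac12\int_{x-1}^{x+1}W$ by a Lipschitz function whose Lipschitz constant has all moments. Hence $\mathbb E|u(1,x)-u(1,0)|^2=|x|/2+O(|x|^{3/2})$, which proves Eq. (8).

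*Expansion in $\gamma$.* Rescaling Eq. (2) gives

$$\Xi(\tau)\equiv\int\mathbb E[u(\tau,x)u(\tau,0)]\,dx=\tau^2\Phi(\mu\tau^2,\gamma\tau^3).$$

For $\mu\ge0$ put $f_\mu(\tau)=\sin(\sqrt\mu\,\tau)/\sqrt\mu$. At $\gamma=0$ the variance of $u(\tau,x)$ is

$$
\sigma(\tau)=\int\frac{dk}{2\pi}\frac{\sin^2(\tau\sqrt{k^2+\mu})}{k^2+\mu}=\frac12\int_0^\tau\mathsf J_0(2\sqrt\mu\,s)\,ds .
$$

One iteration of the integral equation and Wick's theorem give

$$
\Xi=f_\mu(\tau)^2-3\gamma f_\mu(\tau)\int_0^\tau f_\mu(\tau-s)\,\sigma(s)f_\mu(s)\,ds+O(\gamma^2).\tag{S4}
$$

At $\mu=0$ we have $\sigma=s/2$, so $\Phi(0,\gamma)=1-\gamma/8+O(\gamma^2)$. Together with $\Phi(\mu,0)=1-\mu/3+O(\mu^2)$, this proves Eq. (6).

For Eq. (7), the limit of $\varepsilon\xi^2$ is $\Xi(\sqrt\varepsilon\,t)$ with parameters $(\mu,\gamma)=(1,g)$. At $g=0$ its first maximum lies at $\tau=\pi/2$ and is non-degenerate, so it persists for small $g$. Its height is

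$$
1-3g\int_0^{\pi/2}\sigma(s)\sin s\cos s\,ds+O(g^2)=1-\frac{3g}{4}\int_0^{\pi/2}\mathsf J_0(2s)\cos^2\!s\,ds+O(g^2).
$$

This equals $1-2Bg+O(g^2)$.

At $\mu=\gamma=0$, the covariance of $u(1,0)$ with the field at time $s$ in its backward cone is $s/2$. To first order, the fourth cumulant of $u(1,0)$ is therefore

$$-12\gamma\int_0^1(1-s)(s/2)^3\,ds=-\tfrac{3}{40}\gamma.$$

Division by $\sigma(1)^2=1/4$ gives the stated kurtosis.

### Boson representation of the spin chain

*Reduction to a ring.* Write each $\mathbf J_j$ as an average of $N$ Pauli vectors. Then $H=\sum_ZH_Z$ consists of one-body terms of norm $O(1)$ and two-body terms of norm $O(1/N)$. Each spin $1/2$ is coupled to fewer than $3N$ others, all in the same or adjacent cells. Hence

$$\sum_{Z\ni i}\|H_Z\|\,|Z|\,e^{\operatorname{diam}Z}\le s,$$

with $s$ independent of $N$. Under this condition the Lieb–Robinson bound [13] states, for operators with disjoint supports $X$ and $X'$,

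$$\|[O_X(t),O_{X'}]\|\le2\|O_X\|\|O_{X'}\|\,|X|\,e^{2st-\operatorname{dist}(X,X')}.$$

By Duhamel's formula, deleting all terms at distance greater than $d$ from $j$ changes $J_j^z(t)$ by at most $CNt\,e^{2st-d}$ in norm. Since $\rho\le t^{1/\delta}$, this is exponentially small for $d\ge Ct$.

There are two consequences. First, we may replace the chain by a ring with an odd number $L$ of cells, where $h=a\lambda$ and $\ell=Lh$ lies between $\ell_0$ and $\ell_0+1$ for a large constant $\ell_0$. Second, the initial state is a product and $\langle J_j^z\rangle_t=0$ by symmetry. The terms with $|j|\ge Ct$ therefore contribute negligibly to $\xi^2$. Equation (4) then follows from Eq. (3) by a Riemann sum, because $\mathcal C$ is Hölder continuous with exponent $1/2$. It remains to prove Eq. (3) on the ring.

*Polynomial Hamiltonian.* We use Holstein–Primakoff bosons $b_j$, with

$$
\hat n_j=b_j^\dagger b_j,\qquad B_j=f(\hat n_j/N)\,b_j,\qquad f(s)=\sqrt{\max(1-s,0)} .
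$$

Then $J_j^x=1-2\hat n_j/N$ and $J_j^z=(B_j+B_j^\dagger)/\sqrt N$. The initial state is the vacuum of the $b_j$. Up to a constant,

$$
H=\sum_j\Big\{\frac1{a^2}\Big[2\hat n_j-B_j^\dagger B_{j+1}-B_{j+1}^\dagger B_j-\frac{2}{N}\hat n_j\hat n_{j+1}\Big]+(1+\varepsilon)\hat n_j-\frac14(B_j+B_j^\dagger)^2\Big\}.
$$

This expression is defined on the full Fock space and preserves the physical subspace $\hat n_j\le N$.

Fix an integer $D\ge1$. Let $H_D$ be the expansion of $H$ through order $N^{-D}$, plus the stabilising term $\lambda^{3D+3}\sum_j\hat n_j^{D+2}$. The Taylor remainder of $f(s)f(s')$ at order $D$ is at most $C(s+s')^{D+1}$ for all $s,s'\ge0$. Since $1/N\le C\lambda^3$,

$$
\|(H-H_D)\psi\|\le C\lambda^{3D+3}\sum_j\|(\hat n_j+1)^{D+2}\psi\| .\tag{S5}
$$

The stabilising term makes $H_D$ a globally elliptic polynomial operator. It is thus self-adjoint, and its evolution preserves Schwartz space [14]. Let $\psi_D(\tau)$ be the state evolved with $H_D$ to time $\tau/\lambda$.

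We need a crude moment bound. Put $\mathcal N=1+\sum_j\hat n_j$. We have $\sum_j\hat n_j^{D+2}\ge(\mathcal N-1)^{D+2}/L^{D+1}$, and the rest of $H_D$ has degree at most $2D+2$. Absorbing the lower-order part by interpolation gives

$$\|\mathcal N^{k+D+2}\psi\|\le\lambda^{-C_k}\big(\|\mathcal N^kH_D\psi\|+\|\psi\|\big).$$

Iterating, and using conservation of $\|H_D^k\psi_D\|$, we obtain for every $k$

$$
\|\mathcal N^k\psi_D(\tau)\|\le\lambda^{-C_k}.\tag{S6}
$$

*Rescaled fields.* Define

$$
u_j=\sqrt{\lambda/a}\,(b_j+b_j^\dagger),\qquad w_j=\lambda v_j=-i\sqrt{\lambda/a}\,(b_j-b_j^\dagger),
$$

so that $[u_j,v_{j'}]=(2i/a)\,\delta_{jj'}$. We denote the coordinates $u_j,w_j$ collectively by $Y_\alpha$. Let $\Delta_h$ be the lattice Laplacian with spacing $h$, and put

$$
A=1+\lambda^2(\mu-\Delta_h),\qquad E_0=\frac h2\sum_j\big[v_j(Av)_j+u_j\big((1-\Delta_h)u\big)_j\big].
$$

For small $\lambda$ we have $\frac12\le A\le C$. The quadratic part of the generator $H_D/\lambda$ is $E_0/2\lambda+\frac a4(\mu-1)\sum_ju_j^2$.

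Diagonalise $E_0/2\lambda=\sum_k\omega_h(k)\,c_k^\dagger c_k+\text{const}$, where

$$\omega_h^2=A(k)\big[1+(2/h)^2\sin^2(kh/2)\big].$$

On the Brillouin zone, $c\,\omega_k\le\omega_h\le C\omega_k\le C/\lambda$. Write $Y_\alpha=\sum_k(e_{\alpha k}c_k+\text{h.c.})$. The covariance in the vacuum of the $c_k$ is

$$\Gamma_{\alpha\beta}=\sum_ke_{\alpha k}\bar e_{\beta k}.$$

Its diagonal entries are $(\lambda/\ell)\sum_kA/\omega_h$ for $u_j$ and $(\lambda^3/\ell)\sum_k\omega_h/A$ for $w_j$. Hence $|\Gamma_{\alpha\beta}|\le C\lambda\ln t$.

Regard $\Gamma_\alpha=(\Gamma_{\alpha\beta})_\beta$ as a complex vector in phase space. Its real and imaginary parts have mode amplitudes of modulus $|e_{\alpha k}|/2$. The free flow of $E_0/2\lambda$ changes only their phases. By the Cauchy–Schwarz inequality, both parts satisfy, at all times of that flow,

$$
\max_j|u_j|\lesssim\lambda,\qquad E_0\lesssim\lambda .\tag{S7}
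$$

*Symbol of the Hamiltonian.* We order all $c_k$ to the left of all $c_k^\dagger$ (anti-Wick order). Each contraction produced by reordering is an entry of $-\Gamma$. Up to a constant, the symbol of $H_D/\lambda$ is

$$
\mathfrak h=\frac1{2\lambda}\Big[E_0+h\sum_jV(u_j)\Big]+\sum_j(r_j+s_j).\tag{S8}
$$

Here $r_j$ collects the remaining quartic terms,

$$
r_j=\frac{a\gamma}{16}u_j^2w_j^2+\frac\gamma{32a}\Big[\big(|Z_j|^2-|Z_{j+1}|^2\big)^2-|Z_j-Z_{j+1}|^2\big(|Z_j|^2+|Z_{j+1}|^2\big)\Big],
$$

with $Z_j=u_j+iw_j$. Every term of $r_j$ contains at least two factors from among $w_j$, $w_{j+1}$ and $u_{j+1}-u_j$.

The term $s_j$ is a polynomial of bounded degree in the fields at $j$ and $j+1$, with coefficients $\lesssim\lambda$. It collects the contractions, the orders $N^{-i}$ with $i\ge2$ (coefficients $O(\lambda^{2i-2})$), and the stabilising term (coefficient $O(\lambda^{2D})$).

### Classical limit of the quench dynamics

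*Husimi function.* Let $Q_\tau\ge0$ be the normalised Husimi function of $\psi_D(\tau)$ with respect to the coherent states $|\zeta\rangle$ of the $c_k$. Exact evolution equations for such functions, and their use in semi-classical analysis, are well known [15]. The point here is the choice of reference vacuum. Unlike the vacuum of the $b_j$, it adds only vanishing noise to $u$.

For any operator $X$,

$$\langle\zeta|c_k^\dagger X|\zeta\rangle=\bar\zeta_k\langle\zeta|X|\zeta\rangle,\qquad \langle\zeta|c_kX|\zeta\rangle=(\zeta_k+\partial_{\bar\zeta_k})\langle\zeta|X|\zeta\rangle .$$

The von Neumann equation therefore becomes

$$\partial_\tau Q=2\operatorname{Im}\sum_\kappa\frac1{\kappa!}\,\partial_{\bar\zeta}^\kappa\big(Q\,\partial_\zeta^\kappa\mathfrak h\big),$$

a finite sum over multi-indices $\kappa$. Integrating by parts against a real test function $F_\tau$ gives

$$
\frac d{d\tau}\int F_\tau Q_\tau=\int Q_\tau\Big[\partial_\tau F_\tau+2\sum_{m\ge1}\frac{(-1)^m}{m!}\operatorname{Im}\!\sum_{\alpha_1\dots\alpha_m}\!(\partial_{\alpha_1}\!\cdots\partial_{\alpha_m}\mathfrak h)\,F_\tau^{(m)}(\Gamma_{\alpha_1},\dots,\Gamma_{\alpha_m})\Big].\tag{S9}
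$$

Here $F^{(m)}$ is the $m$th derivative, viewed as a multilinear form. The term $m=1$ is the Poisson bracket. The part $E_0\propto\sum_k\omega_h\bar\zeta_k\zeta_k$ does not contribute for $m\ge2$.

*Classical trajectories.* Choose a smooth, compactly supported $V_R$ that equals $V$ on $|u|\le4R$ and obeys $|V_R^{(m)}|\le C_mR^{4-m}$. Put $E_R=E_0+h\sum_jV_R(u_j)$. The flow of $E_R/2\lambda$ is

$$
\dot u=Av,\qquad\dot v=(\Delta_h-1)u-V_R'(u).
$$

Let $U_j(\tau')$, $0\le\tau'\le1$, be the $u$-component of the trajectory passing through the point $Y$ at time $\tau$.

The lattice propagator $G_h=A\sin(\omega_h\tau)/\omega_h$ is bounded by $C\min(|\tau|,\omega_k^{-1})$. Hence Eq. (S2) holds for it with $S=R$, in both directions of time. Differentiating the integral equation for $U$ with respect to $Y$, and using Eq. (S7) and induction on $m$, we find

$$
\sup_{\tau',j}\big|U_j^{(m)}(\Gamma_{\alpha_1},\dots,\Gamma_{\alpha_m})\big|\lesssim\lambda^m .\tag{S10}
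$$

Let $p$ be the smallest even integer with $2^p\ge\lambda^{-3}$. We measure the size of a trajectory by

$$
\Psi_\tau(Y)=\int_0^1d\tau'\,h\sum_j\Big(\frac{U_j(\tau')}R\Big)^p+\frac{\lambda E_R(Y)}{R^2}.
$$

This function is transported exactly by the classical flow.

Fix an integer $K\ge1$ and consider the set $\Psi_\tau\le K+1$. There $E_0\le CR^2/\lambda$ along the whole trajectory, so $|\dot U_j|\le CR/\lambda$. If $|U_j|$ exceeded $3R$ somewhere, it would exceed $2R$ for a time $c\lambda$. That would contribute at least $c\lambda^22^p\ge c/\lambda$ to $\Psi_\tau$, which is impossible for small $\lambda$. Using the energy bound once more, we have on this set

$$
|U_j|\le3R,\qquad|w_j|\le CR,\qquad\sum_j\big(|w_j|+|u_{j+1}-u_j|\big)\le CR\lambda^{-1/2}.\tag{S11}
$$

On the same set,

$$
\big|\Psi_\tau^{(m)}(\Gamma_{\alpha_1},\dots,\Gamma_{\alpha_m})\big|\lesssim\lambda^m .\tag{S12}
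$$

For the first term of $\Psi_\tau$, this follows from Eq. (S10), from $p\le C\ln t$, and from $|U/R|^{p-i}\le1+(U/R)^p$. For $\lambda E_0$, Eq. (S7) bounds the first derivative by $\lambda(R^2/\lambda)^{1/2}\lambda^{1/2-o(1)}$ and the second by $\lambda^{2-o(1)}$. The potential part of $\lambda E_R$ is smaller still.

*Initial ensemble.* The distribution $Q_0$ is the convolution of the Wigner functions of the two vacua. In the vacuum of the $b_j$, the $v_j$ are independent with variance $1/h$. We realise them as the Fourier modes of $W$ in the Brillouin zone. The free evolution of all remaining contributions has pointwise variance $\lesssim\lambda$ in $u$.

For $|k|\le\lambda^{-2/3}$ we have $|G_h-G|\le C\lambda^2\omega_k^2$. For larger $|k|$ both multipliers are $O(1/\omega_k)$. Setting $G_h=0$ outside the Brillouin zone, we obtain

$$
\sum_k|G_h-G|^2\le C\lambda^{2/3}.\tag{S13}
$$

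By the Gaussian bounds, the free lattice wave is almost certainly within $\lambda^{1/3}R$ of $z$, at all lattice points and all $\tau\le1$.

By Eq. (S3), almost certainly $\sup|u|\le R/4$. Also almost certainly, the spatial $C^{1/3}$ norm of $z$ is at most $R$. Since $G*V'(u)$ is bounded in $H^1$ by $CR^3$, the function $V'(u)$ then has $C^{1/3}$ norm $\lesssim1$. Jackson's approximation theorem provides a trigonometric polynomial $P$, with modes in the Brillouin zone, such that $\sup|V'(u)-P|\lesssim\lambda^{1/3}$. At lattice points,

$$
(G_h-G)V'(u)=G_h\big(V'(u)-P\big)+(G_h-G)P+G\big(P-V'(u)\big).
$$

Each term is $\lesssim\lambda^{1/3}$, the second by Eq. (S13). We now subtract Eq. (S1) from its lattice counterpart and use $V'(u)=V_R'(u)$. Equation (S2) gives, almost certainly,

$$
\sup_{\tau\le1,\,j}|U_j(\tau)-u(\tau,hj)|\lesssim\lambda^{1/3}.\tag{S14}
$$

In particular $|U_j|\le R/2$. Under $Q_0$, the quantity $\lambda E_0$ is a non-negative Gaussian quadratic form with mean $O(1)$, so almost certainly it is below $R^2/4$. Consequently $\Psi_0<1$ almost certainly.

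*Size of the quantum corrections.* Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Consider either of the test functions

$$
F_\tau=\chi(\Psi_\tau-K)\qquad\text{or}\qquad F_\tau=\big[1-\chi(\Psi_\tau-K)\big]\prod_{i=1}^nU_{j_i}(1).\tag{S15}
$$

Their derivatives are supported in $\Psi_\tau\le K+1$. By Eqs. (S10)–(S12), $|F_\tau^{(m)}(\Gamma_{\alpha_1},\dots,\Gamma_{\alpha_m})|\lesssim\lambda^m$.

On this support $V_R=V$. In Eq. (S9), $\partial_\tau F_\tau$ therefore cancels the Poisson bracket with the first term of Eq. (S8). Two kinds of terms remain.

For $m=1$, the structure of $r_j$ and Eq. (S11) give $\sum_{j,\alpha}|\partial_\alpha r_j|\lesssim\lambda^{-1/2}$, while $\sum_{j,\alpha}|\partial_\alpha s_j|\lesssim1$. The contribution is $\lesssim\lambda^{1/2}$.

For each $m\ge2$, locality leaves $O(L)=O(1/\lambda)$ terms, each $\lesssim\lambda^m$. The contribution is $\lesssim\lambda$.

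Since $Q_\tau\ge0$, we conclude that

$$
\Big|\frac d{d\tau}\int F_\tau Q_\tau\Big|\lesssim\lambda^{1/2}\int_{\operatorname{supp}F_\tau^{(1)}}Q_\tau .\tag{S16}
$$

*Large fields are improbable.* We iterate this estimate with nested cutoffs, a device used for propagation bounds in Ref. [16]. Put

$$q_K(\tau)=\int\chi(\Psi_\tau-K)\,Q_\tau .$$

On the support of the derivative of $\chi(\Psi_\tau-K)$ we have $\chi(\Psi_\tau-K+1)=1$. Thus $|\dot q_K|\lesssim\lambda^{1/2}q_{K-1}$. Moreover $q_0\le1$, and for $K\ge1$ the initial value $q_K(0)$ is below every power of $\lambda$. By induction,

$$
q_K(\tau)\lesssim\lambda^{K/2}\qquad(0\le\tau\le1).\tag{S17}
$$

Now take any fixed monomial in the $Y_\alpha$. On $\Psi_\tau\le K+1$ it is $\lesssim1$, by Eq. (S11). The complement contributes at most $\lambda^{-C}q_K^{1/2}$ to its mean, by Eq. (S6) and the Cauchy–Schwarz inequality, with $C$ independent of $K$. Taking $K$ large, we find

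$$
\int|Y_\alpha|^kQ_\tau\lesssim1,\qquad\|(\hat n_j+1)^k\psi_D(\tau)\|\lesssim\lambda^{-k}.\tag{S18}
$$

The second bound follows from the first, because $\hat n_j+\frac12=\frac a{4\lambda}(u_j^2+w_j^2)$ and all contractions are $\lesssim\lambda$.

*Correlation functions.* We apply Eq. (S16) to the second test function in Eq. (S15), with $K$ large. At $\tau=0$, Eqs. (S3) and (S14) give

$$
\int F_0Q_0=\mathbb E\prod_iu(1,x_i)+O(\lambda^{1/3-o(1)}).
$$

Between $\tau=0$ and $\tau=1$ the integral changes by $O(\lambda^{1/2-o(1)})$.

At $\tau=1$, $U_j(1)$ is simply the coordinate $u_j$. The cutoff can be removed by Eqs. (S6) and (S17). By Eq. (S18), undoing the anti-Wick ordering costs $O(\lambda^{1-o(1)})$. Hence

$$
\Big\langle\psi_D(1)\Big|\prod_iu_{j_i}\Big|\psi_D(1)\Big\rangle=\mathbb E\prod_iu(1,x_i)+O(\lambda^{1/3-o(1)}).
$$

It remains to return to the spin chain. We have $\sqrt{\rho\lambda}\,J_j^z=\sqrt{\lambda/a}\,(B_j+B_j^\dagger)$ and $|1-f(s)|\le s$. By Eq. (S18), replacing each $u_j$ with $\sqrt{\rho\lambda}\,J_j^z$ changes the left-hand side by $O(\lambda^{2-o(1)})$.

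Finally, let $\psi(t)$ be the state evolved with $H$. Duhamel's formula with Eqs. (S5) and (S18) gives

$$
\|\psi(t)-\psi_D(1)\|\lesssim t\,L\,\lambda^{3D+3}\lambda^{-D-2}\lesssim\lambda^{2D-1}.
$$

The observable in Eq. (3) has norm at most $(\rho\lambda)^{n/2}\le\lambda^{-n/2\delta}$. Choosing $D>1+n/4\delta$ makes the resulting error $O(\lambda)$. This proves Eq. (3) and completes the proof of the theorem. ∎
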